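\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\numberwithin{equation}{section}

\def\ot{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
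\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title{Bounding the lazy cohomology of Hopf algebras and\\
lifting projective representations to finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for any semisimple complex Hopf algebra $H$, every prime dividing the order of the lazy cohomology group $H^2_L(H)$ divides $\dim H$. This contains both Schur's theorem on the multiplier and Burnside's theorem on class-preserving automorphisms. The proof rests on a Glauberman correspondence for Drinfeld centers. We also prove that $H^2_L(H)$ is solvable if $H$ is weakly group-theoretical, extend both results to Hopf algebras whose coradical is a Hopf subalgebra, and obtain finite Schur covers.
\end{abstract}

\section*{Introduction}

A normalized, convolution invertible 2-cocycle $\sigma$ on a Hopf algebra $H$ is {\it lazy} when it commutes with the multiplication:
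$$\sigma(h_1,l_1)h_2l_2=h_1l_1\,\sigma(h_2,l_2),\qquad \forall\; h,l\in H.$$
Such cocycles form a group, and its quotient by the lazy coboundaries is the group $H^2_L(H)$ of \cite{sch1}, \cite{bc}. For a group algebra this is the Schur multiplier. Cuadra and Panaite \cite{cp} suggested that theorems on cocycles over cocommutative Hopf algebras should persist for lazy cocycles over arbitrary ones, and they confirmed this for Schur's construction of a central extension to which projective representations lift.\par\smallskip

The basic fact about the multiplier of a finite group $G$ is Schur's theorem that its order involves only primes dividing $|G|$. The usual proof is by transfer, and it does not carry over, because $H^2_L(H)$ need not be abelian. Indeed $H^2_L(\CC^G)$ contains the group $\Out_c(G)$ of class-preserving outer automorphisms \cite{gk}, which can be nonabelian \cite{sah}. The primes dividing $|\Out_c(G)|$ also divide $|G|$, by a theorem of Burnside \cite{bur}, but for an entirely different reason.\par\smallskip

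In general, $H^2_L(H)$ is known to be an algebraic group if $H$ is finite dimensional \cite{den}, and to be finite if $H$ is semisimple \cite{eno1}. It has been computed for many function algebras \cite{gk}, \cite{eg} and for some pointed Hopf algebras \cite{bc}, \cite{nw}, and its braided version occurs as the group of soft symmetries of a topological order \cite{dav}, \cite{kb}. We know of no earlier result that restricts its order or its structure for an arbitrary semisimple $H$. Our main result (Theorem \ref{main}) is the following.
\begin{quote}
{\it If $H$ is a semisimple Hopf algebra over $\CC$, then every prime dividing $|H^2_L(H)|$ divides $\dim H$.}
\end{quote}
The same holds for every integral fusion category. In particular, $H^2_L(H)$ is solvable whenever $\dim H$ is odd. Our second result (Theorem \ref{solv}) says how far from abelian the group can be in even dimension.
\begin{quote}
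{\it If $H$ is a weakly group-theoretical semisimple Hopf algebra, then $H^2_L(H)$ is solvable.}
\end{quote}
To our knowledge this covers all known semisimple Hopf algebras. Whether it covers all of them is a question of \cite{eno2}. For the subgroup $\Out_c(G)$ of $H^2_L(\CC^G)$, solvability was considered by Sah \cite{sah} and by Murai \cite{mur}, who found a gap in Sah's argument and repaired it assuming the Alperin--McKay conjecture.\par\smallskip

The paper is organized as follows. Section \ref{sec1} collects the facts we quote, notably the theory of generalized Frobenius--Schur indicators of Ng and Schauenburg \cite{ns}. Section \ref{sec2} establishes some identities in the center of a $\ZZ/p$-graded fusion category. Burnside's proof uses the subgroup of fixed points of an automorphism, which has no counterpart for a lazy cocycle. The character correspondence of Glauberman \cite{gl} does have one, and we construct it in Section \ref{sec3}. In Section \ref{sec4} we combine it with a count of dimensions to prove the main theorem, and we draw consequences for Hopf automorphisms and for the Brauer group. Solvability is proved in Section \ref{sec5}; only that section uses the classification of finite simple groups. In Section \ref{sec6} we pass to Hopf algebras whose coradical is a Hopf subalgebra. In Section \ref{sec7} we show that, for semisimple $H$, the central extension of \cite{cp} can be replaced by a semisimple one whose dimension has the same prime divisors as $\dim H$.

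\section{Preliminaries}\label{sec1}

We work over $\CC$, and all Hopf algebras are finite dimensional. Our reference for tensor categories is \cite{egno}. We write $\Irr\cC$ for the set of classes of simple objects of $\cC$, $d_X$ for the Frobenius--Perron dimension of an object $X$, and $\Aut(\cC)$ for the group of isomorphism classes of tensor autoequivalences. For a fusion category, $\Aut(\cC)$ is finite \cite{eno1} and $\dim\cC=\sum_{X\in\Irr\cC}d_X^2$.\par\smallskip

Let $\cC$ be a finite tensor category. Denote by $Z^2_L(\cC)$ the group of natural automorphisms $J_{X,Y}$ of $X\ot Y$ which are tensor structures on the identity functor and satisfy $J_{\one,X}=J_{X,\one}=id$. An automorphism $u$ of the identity functor with $u_\one=1$ gives the coboundary $(\partial u)_{X,Y}=u_{X\ot Y}^{-1}(u_X\ot u_Y)$. Coboundaries form a subgroup $B^2_L(\cC)$, and $H^2_L(\cC)=Z^2_L(\cC)/B^2_L(\cC)$ is the subgroup of $\Aut(\cC)$ of those classes whose underlying functor is isomorphic to the identity. If $\cC$ is a fusion category, it is the kernel of the action of $\Aut(\cC)$ on $\Irr\cC$. For the category $\mathcal{M}^H$ of finite dimensional right $H$-comodules, the formula
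$$J_{X,Y}(x\ot y)=\sigma(x_{(1)},y_{(1)})\,x_{(0)}\ot y_{(0)}$$
identifies these groups with $Z^2_L(H)$, $B^2_L(H)$ and $H^2_L(H)$; see \cite{bc}, \cite[Section 2]{eg}.

\begin{lemma}\label{lift}
The subgroup $B^2_L(\cC)$ is central and divisible. Hence a class of order $m$ in $H^2_L(\cC)$ has a representative $J$ with $J^m=id$.
\end{lemma}
\begin{proof}
Centrality follows from the naturality of $u$ and $J$. The endomorphisms of the identity functor form a finite dimensional commutative algebra, so the elements $u$ form a product of copies of $\CC^\times$ and $\CC$, which is divisible. If $J^m=\partial(u^m)$, replace $J$ by $J(\partial u)^{-1}$.
\end{proof}

Let now $\cD$ be an integral fusion category, that is, all $d_X$ are integers. We give it the spherical structure for which dimensions are the $d_X$. Let $\cZ$ be its Drinfeld center, $F:\cZ\rightarrow\cD$ the forgetful functor and $I$ its two-sided adjoint. Then
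\begin{equation}\label{ind}
FI(X)\simeq\bigoplus_{W\in\Irr\cD}W\ot X\ot W^*,\qquad I(X)\ot Y\simeq I(X\ot F(Y)).
\end{equation}
Let $V$ be the complexified Grothendieck ring of $\cZ$, with the Hermitian product for which $\Irr\cZ$ is an orthonormal basis. We identify objects with their classes in $V$. Multiplication by $X$ is denoted by $N_X$; its adjoint is $N_{X^*}$. For simple $X,Y$ let $s_{X,Y}$ be the trace of the double braiding of $X^*$ and $Y$, and let $\theta_X$ be the twist. Put
$$\sS=\frac{1}{\dim\cD}\,(s_{X,Y}),\qquad \sT={\rm diag}(\theta_X).$$
We shall use the following facts.
\begin{enumerate}
\item[(Z1)] The matrix $\sS$ is symmetric and unitary, $s_{\one,Y}=d_Y$, $\overline{s_{X,Y}}=s_{X^*,Y}$, $\theta_{X^*}=\theta_X$ and $(\sS\sT)^3=\sS^2$. The matrices $\sS^{-1}N_X\sS$ are diagonal. The numbers $s_{X,Y}/d_Y$ are algebraic integers in a cyclotomic field \cite[Chapter 8]{egno}.
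\item[(Z2)] The $\theta_X$ are roots of unity whose orders divide a power of $\dim\cD$ \cite{et}.
\item[(Z3)] For $X\in\cD$, $Y\in\Irr\cZ$ and $m\geq1$, the coefficient of $Y$ in $\sS\sT^mI(X)$ is the indicator $\nu^Y_{m,1}(X)$. This is the trace of an operator $E$ on $\Hom_\cD(F(Y),X^{\ot m})$ such that $E^m=\theta_Y^{-1}id$ \cite[Section 2 and Corollary 5.6]{ns}.
\end{enumerate}
In particular $\nu^Y_{m,1}(X)$ is an algebraic integer of modulus at most $\dim\Hom(F(Y),X^{\ot m})$.

\begin{lemma}\label{integral}
For $X\in\cZ$ and $m\geq1$, the entries of $\sS\sT^mN_X\sT^{-m}\sS^{-1}$ are algebraic integers.
\end{lemma}
\begin{proof}
Apply (Z3) to $\cZ$ instead of $\cD$. Its center is $\cZ\boxtimes\cZ^{rev}$, with forgetful functor $Y\boxtimes W\mapsto Y\ot W$ and matrices $\sS\ot\overline{\sS}$, $\sT\ot\overline{\sT}$. The indicator of $X$ at $A\boxtimes B^*$ is therefore
$$\sum_{Y,W\in\Irr\cZ}\sS_{A,Y}\,\theta_Y^m\,\dim\Hom(Y\ot W^*,X)\,\theta_W^{-m}\,\overline{\sS_{B,W}},$$
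which is the $(A,B)$ entry of the given matrix.
\end{proof}

\section{Some properties of the center of a cyclic extension}\label{sec2}

In this section and the next one, $p$ is a prime and $\cD=\bigoplus_{a\in\ZZ/p}\cD_a$ is a faithfully graded integral fusion category such that
$$n:=\dim\cD_0\quad\mbox{is not divisible by }p.$$
Thus $\dim\cD=pn$. The center is graded by the subcategories $\cZ_a=F^{-1}(\cD_a)$, and accordingly $V=\bigoplus_aV_a$.\par\smallskip

Put $\zeta=e^{2\pi i/p}$. Let $g\in\cZ_0$ be the unit object of $\cD$ with the half-braiding $\zeta^a$ on $\cD_a$. It is invertible of order $p$, its powers have trivial twist, and its double braiding with an object of $\cZ_a$ is $\zeta^a$. So for $Y\in\Irr\cZ_a$ and $X\in\Irr\cZ$,
\begin{equation}\label{g}
\theta_{gY}=\zeta^a\theta_Y,\qquad s_{gX,Y}=\zeta^{-a}s_{X,Y}.
\end{equation}
By the first formula, $\langle g\rangle$ acts freely on $\Irr\cZ_1$. Choose a set $\cO_1$ of representatives of its orbits there. Choose also a set $\cO_0$, containing $\one$, of representatives of the orbits of length $p$ in $\Irr\cZ_0$. Define
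$$R=\sum_{j=0}^{p-1}g^j,\qquad R'=\sum_{j=0}^{p-1}\zeta^{-j}g^j,$$
$$U=\{v\in V_1: gv=v\},\qquad U'=\{v\in V_0: gv=\zeta v\}.$$
The vectors $RZ$, $Z\in\cO_1$, form an orthogonal basis of $U$, and the vectors $R'Y$, $Y\in\cO_0$, form an orthogonal basis of $U'$. All of them have squared norm $p$.

\begin{lemma}\label{SU}
We have $\sT^pU=U$ and $\sS U=U'$. In particular $|\cO_1|=|\cO_0|$. Moreover, for $Y\in\Irr\cZ_0$ and $W\in\Irr\cZ_1$,
\begin{equation}\label{SR}
\sS^{-1}R=\frac1n\sum_{X\in\Irr\cZ_0}d_XX,\qquad
\langle\sS^{-1}(R'Y),W\rangle=\frac1n\,\overline{s_{W,Y}}.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{g}), $\sT^p$ commutes with $N_g$. Let $L$ be the operator that multiplies $V_a$ by $\zeta^a$. The second formula in (\ref{g}) and the symmetry of $\sS$ give $N_g\sS=\sS L$ and $\sS N_g=L^{-1}\sS$. So $\sS$ carries the joint eigenspace $L=\zeta$, $N_g=1$ onto the joint eigenspace $N_g=\zeta$, $L=1$. Finally, (\ref{SR}) follows from $\sS^{-1}=\overline{\sS}$ on summing (\ref{g}) over the powers of $g$.
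\end{proof}

For $m\geq1$ consider the vector
\begin{equation}\label{um}
u_m=\sT^{-m}\sS^{-1}R=\frac1n\sum_{Y\in\Irr\cZ_0}d_Y\theta_Y^{-m}\,Y.
\end{equation}
It lies in $V_0$ and satisfies $gu_m=u_m$. The next lemma is the only place where the hypothesis $p\nmid n$ is used. The Galois argument in it is the one used for Cauchy's theorem in \cite{ksz}.

\begin{lemma}\label{galois}
For every $X\in\cZ$ we have $\langle N_Xu_p,u_p\rangle=\langle N_XR,R\rangle$. Moreover, $F(u_p)=p\one$ in the complexified Grothendieck ring of $\cD$.
\end{lemma}
\begin{proof}
We first prove both formulae with $u_1$ in place of $u_p$. From $(\sS\sT)^3=\sS^2$ we get $\sT^{-1}\sS^{-1}\sT^{-1}=\sS\sT\sS^{-1}$. Since $\sT R=R$, it follows that $u_1=\sS\sT\sS^{-1}R$. The operator $\sS\sT\sS^{-1}$ is unitary, and it commutes with $N_X$ by (Z1). This gives the first formula.

A simple object $X$ of $\cD$ can occur in $F(u_1)$ only if $X\in\cD_0$. In that case $I(X)\in\cZ_0$, and by (Z3) the coefficient of $X$ is
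$$\frac1n\sum_Yd_Y\theta_Y^{-1}\dim\Hom(F(Y),X)=p\,\overline{\nu^{\one}_{1,1}(X)}=p\dim\Hom(\one,X).$$
This gives the second formula.

Restriction of half-braidings is a functor from $\cZ_0$ to the center of $\cD_0$, and it preserves twists. By (Z2) for $\cD_0$, the twists $\theta_Y$ with $Y\in\Irr\cZ_0$ have orders prime to $p$. So the cyclotomic field they generate has an automorphism which raises each of them to the $p$-th power. It commutes with complex conjugation, and it carries the coefficients of $u_1$ to those of $u_p$ because the $d_Y$ are integers. Applying it to the two formulae, whose right hand sides are rational, finishes the proof.
\end{proof}

\section{A Glauberman correspondence obtained from indicators}\label{sec3}

We keep the notation of Section \ref{sec2} and define a linear map
$$\psi:V_1\rightarrow V,\qquad \psi(v)=\sS\sT^p(v\,u_p).$$
Since $vu_p\in U$, Lemma \ref{SU} shows that $\psi$ takes values in $U'$. Also $\psi(gv)=\psi(v)$.

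\begin{theorem}\label{glaub}
There are a bijection $\cO_1\rightarrow\cO_0$, $Z\mapsto Z^\flat$, and scalars $\varepsilon_Z$ of modulus $1$, such that for all $Z,W\in\cO_1$:
\begin{enumerate}
\itemsep 0pt
\item[(i)] $\psi(Z)=\varepsilon_Z\,R'Z^\flat$;
\item[(ii)] $|s_{W,Z^\flat}|=|s_{Z,W^\flat}|$;
\item[(iii)] $d_{Z^\flat}$ divides $d_Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) As $\sS$ and $\sT$ are unitary, Lemma \ref{galois} gives
\begin{equation}\label{orth}
\langle\psi(Z),\psi(W)\rangle=\langle N_{W^*\ot Z}u_p,u_p\rangle=\langle RZ,RW\rangle=p\,\delta_{Z,W}.
\end{equation}
Write $\psi(Z)=\sum_{Y\in\cO_0}a_YR'Y$. Then $a_Y$ is the coefficient of $Y$ in
$$\psi(Z)=\sS\sT^pN_Z\sT^{-p}\sS^{-1}R.$$
By Lemma \ref{integral} it is an algebraic integer, and it lies in a cyclotomic field. By (\ref{orth}), $\sum_Y|a_Y|^2=1$. Galois automorphisms of a cyclotomic field commute with complex conjugation, so all conjugates of each $a_Y$ have modulus at most $1$. The product of the conjugates of a nonzero $a_Y$ is a nonzero integer, so such an $a_Y$ has modulus $1$. Hence exactly one $a_Y$ is nonzero, and this defines $Z^\flat$ and $\varepsilon_Z$. The map $Z\mapsto Z^\flat$ is injective by (\ref{orth}), and so bijective by Lemma \ref{SU}.\par\smallskip

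(ii) We compute $\langle\sS^{-1}\psi(Z),W\rangle$ in two ways. By (i) and (\ref{SR}) its modulus is $|s_{W,Z^\flat}|/n$. By the definition of $\psi$ and (\ref{um}) it equals
$$\frac{\theta_W^p}{n}\sum_{Y\in\Irr\cZ_0}d_Y\theta_Y^{-p}\dim\Hom(Z\ot Y,W).$$
The sum is symmetric in $Z$ and $W$. Indeed, $\dim\Hom(Z\ot Y,W)=\dim\Hom(W\ot Y^*,Z)$, and the substitution $Y\mapsto Y^*$ preserves $d_Y$ and $\theta_Y$.\par\smallskip

(iii) Let $W\in\cO_1$ be the object with $W^\flat=\one$. Then (ii) says that $d_Z=|s_{W,Z^\flat}|$. By (Z1), the square of the rational number $d_Z/d_{Z^\flat}$ is an algebraic integer.
\end{proof}

\begin{remark}{\em
The grading defines an action of $\ZZ/p$ on the center of $\cD_0$. The set $\cO_0$ indexes the fixed simple objects, and $\cO_1$ indexes the simple objects of a twisted sector. That the two sets have the same size is well known, the relevant block of $\sS$ being the crossed $S$-matrix; see Deshpande \cite{des}, where products of this matrix with powers of the twist are used to model Shintani descent. What Theorem \ref{glaub} adds is a canonical bijection in the coprime case, together with the divisibility (iii). For finite groups, the analogous bijection is the one of \cite{gl} between invariant characters and characters of the fixed point subgroup.}
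\end{remark}

\section{Bounding the order of the lazy cohomology group}\label{sec4}

\begin{proposition}\label{half}
Let $\cD$ be as in Section \ref{sec2}. Let $t\in\cD_1$ be an invertible object such that $t^{\ot p}\simeq\one$ and $t\ot X\simeq X\ot t$ for every simple $X\in\cD$. Then $t$ admits a half-braiding.
\end{proposition}
\begin{proof}
For $Y\in\Irr\cZ$ put $m_Y=\dim\Hom(F(Y),t)$ and $e_Y=\dim\Hom(F(Y),\one)$. These are the multiplicities of $Y$ in $I(t)$ and $I(\one)$. They are constant on $\langle g\rangle$-orbits, since $F(g)=\one$. In particular $I(t)=\sum_{Z\in\cO_1}m_ZRZ$, and Theorem \ref{glaub} gives
$$\psi(I(t))=p\sum_{Z\in\cO_1}m_Z\varepsilon_ZR'Z^\flat.$$
On the other hand, (\ref{ind}) and Lemma \ref{galois} give $I(t)u_p=I(tF(u_p))=pI(t)$, so that
$$\psi(I(t))=p\,\sS\sT^pI(t).$$
Comparing the coefficients of $Z^\flat$ we find $m_Z\varepsilon_Z=\nu^{Z^\flat}_{p,1}(t)$. As $t^{\ot p}\simeq\one$, it follows from (Z3) that
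\begin{equation}\label{ineq}
m_Z\leq e_{Z^\flat},\qquad\forall\;Z\in\cO_1.
\end{equation}

Next, by adjunction and (\ref{ind}),
$$\dim\End I(t)=\sum_{W\in\Irr\cD}\dim\Hom(t\ot W,W\ot t)=|\Irr\cD|=\dim\End I(\one).$$
Together with (\ref{ineq}) this yields
$$p\sum_{Z\in\cO_1}m_Z^2=\sum_{Y\in\Irr\cZ}e_Y^2\geq p\sum_{Z\in\cO_1}e_{Z^\flat}^2\geq p\sum_{Z\in\cO_1}m_Z^2.$$
So equality holds throughout. Thus $m_Z=e_{Z^\flat}$ for all $Z\in\cO_1$, and $I(\one)=\sum_{Z\in\cO_1}m_ZRZ^\flat$.

By (\ref{ind}), both $I(t)$ and $I(\one)$ have dimension $pn$. Therefore
$$\sum_{Z\in\cO_1}m_Z(d_Z-d_{Z^\flat})=0.$$
Every term is nonnegative by Theorem \ref{glaub}(iii), so every term vanishes. Take the $Z$ with $Z^\flat=\one$. Then $m_Z=e_\one=1$, whence $d_Z=1$. So $F(Z)$ has dimension $1$ and contains $t$, that is, $F(Z)\simeq t$.
\end{proof}

\begin{theorem}\label{main}
Let $\cC$ be an integral fusion category. Every prime dividing $|H^2_L(\cC)|$ divides $\dim\cC$. In particular, if $H$ is a semisimple Hopf algebra, every prime dividing $|H^2_L(H)|$ divides $\dim H$.
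\end{theorem}
\begin{proof}
Suppose that $\alpha\in H^2_L(\cC)$ has prime order $p$ and that $p\nmid\dim\cC$. By Lemma \ref{lift}, $\alpha$ has a representative $J$ with $J^p=id$. The tensor functors $(id,J^a)$ then form a strict action of $\ZZ/p$ on $\cC$. Let $\cD=\cC\rtimes\ZZ/p$ be the crossed product \cite[Section 4.15]{egno}. It is an integral fusion category with components $\cD_a=\cC\ot t^{\ot a}$, where $t$ is invertible, $t^{\ot p}\simeq\one$, and conjugation by $t$ restricts to $\alpha$ on $\cC$.

Since $\alpha$ fixes every simple object of $\cC$, the object $t$ satisfies the hypotheses of Proposition \ref{half}. A half-braiding on $t$ is the same as an isomorphism of tensor functors between conjugation by $t$ and the identity. Restricting it to $\cC$ gives $\alpha=1$, a contradiction.

For the last statement take $\cC=\mathcal{M}^H$, which is an integral fusion category of dimension $\dim H$.
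\end{proof}

For $H=\CC G$ this is Schur's theorem, and for $H=\CC^G$ it contains Burnside's. Any prescribed set of primes can occur, since the multiplier of $(\ZZ/m)^2$ is $\ZZ/m$.

\begin{corollary}\label{cor}
Let $H$ be a semisimple Hopf algebra.
\begin{enumerate}
\itemsep 0pt
\item[(i)] If $\dim H$ is a power of a prime $p$, then $H^2_L(H)$ is a $p$-group. If $\dim H$ is odd, then $H^2_L(H)$ is solvable.
\item[(ii)] A group of bi-Galois objects of $H$ whose order is prime to $\dim H$ acts faithfully on the set of simple $H$-comodules.
\item[(iii)] A Hopf automorphism of $H$ whose order is prime to $\dim H$, and which preserves every simple subcoalgebra, is the identity.
\item[(iv)] A subgroup of the Brauer group $BQ(\CC,H)$ whose order is prime to $\dim H$ acts faithfully on the set of simple Yetter--Drinfeld modules.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Theorem \ref{main} and the odd order theorem. Part (ii) follows because the bi-Galois group is $\Aut(\mathcal{M}^H)$; see \cite{bc}. In (iii), the automorphism gives an element of $H^2_L(H)$, which is trivial by Theorem \ref{main}. So the automorphism is conjugation by a grouplike element of $H^*$, and its order divides $\dim H$. For (iv), recall that $BQ(\CC,H)$ is the group of braided autoequivalences of ${}_H\mathcal{YD}^H$ \cite{dn}, \cite{eno3}. Apply Theorem \ref{main} to this category, which is integral of dimension $(\dim H)^2$.
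\end{proof}

\section{Solvability of the lazy cohomology group}\label{sec5}

A fusion category is {\it weakly group-theoretical} if it is Morita equivalent to a nilpotent one, and a semisimple Hopf algebra $H$ is so called if $\mathcal{M}^H$ is. This class is closed under centers, fusion subcategories and images of surjective tensor functors \cite[Proposition 4.1]{eno2}. An integral weakly group-theoretical braided fusion category is pointed or contains a nontrivial Tannakian subcategory \cite[Theorem 3.1]{nat}. We also use Schreier's conjecture, which is a consequence of the classification: the outer automorphism group of a finite simple group is solvable.\par\smallskip

The proof is an induction by de-equivariantization. An autoequivalence that fixes all simple objects may move them after de-equivariantization, so we need a weaker hypothesis.

\begin{definition}
{\em Let two groups $P$ and $K$ act on a set. We say that $K$ {\it controls} $P$ on this set if every $P$-orbit is contained in a $K$-orbit.}
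\end{definition}

\begin{lemma}\label{perm}
Let $P$ and $K$ act on a finite set $\Lambda$, the two actions commuting, and let $P$ be perfect. Suppose that for all $i\in\Lambda$ and $x,y\in P$ there is $\kappa\in K$ with $\kappa\{i,xi\}=\{yi,yxi\}$. Then $P$ acts trivially.
\end{lemma}
\begin{proof}
Taking $x=1$ we get $yi=\kappa i$, so $yi$ and $i$ have the same stabilizer $P_i$. Thus $P_i$ is normal and $P/P_i$ acts freely on $Pi$. For general $x$ there are two cases. If $\kappa i=yi$ and $\kappa xi=yxi$, then $xyi=yxi$. If $\kappa i=yxi$ and $\kappa xi=yi$, then $xyxi=yi$. So $y^{-1}xy=x^{\pm1}$ in $P/P_i$. A perfect group acts trivially on a cyclic group, so $P/P_i$ is abelian, and hence trivial.
\end{proof}

\begin{lemma}\label{group}
Let $G\neq1$ be a finite group and $M$ a subgroup. Let $P_1$ and $K_1$ be groups acting on $G$ by automorphisms that preserve $M$, with images $P$ and $K$ in $\Out(G)$. Assume that:
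\begin{enumerate}
\itemsep 0pt
\item[(a)] $P$ is perfect and commutes with $K$;
\item[(b)] no normal subgroup of $G$ other than $1$ and $G$ is stable under both $P$ and $K$;
\item[(c)] $K_1$ controls $P_1$ on $M\backslash G/M$ and on the set of conjugacy classes of $M$.
\end{enumerate}
Then $P=1$.
\end{lemma}
\begin{proof}
By (b), $G$ is characteristically simple. Suppose first that it is elementary abelian. Then $M=1$ or $M=G$, and in both cases (c) says that $K$ controls $P$ on $G$. So every $K$-stable subgroup is $P$-stable, and $G$ is a simple $K$-module. By Schur's lemma $P$ lies in the multiplicative group of a finite field, so $P=1$.

Otherwise $G=\prod_{i\in\Lambda}G_i$ with the $G_i$ nonabelian simple, and $PK$ is transitive on $\Lambda$. It suffices to show that $P$ acts trivially on $\Lambda$, for then $P$ embeds in the solvable group $\prod_i\Out(G_i)$. Let $M_i$ be the projection of $M$ to $G_i$.

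Assume that $M_i\neq G_i$ for some $i$, and hence for all $i$. For $x\in G$, the set $\{i:x_i\notin M_i\}$ depends only on $MxM$, and does so equivariantly. Every subset of $\Lambda$ arises in this way. So $K$ controls $P$ on subsets of $\Lambda$, and Lemma \ref{perm} applies.

Assume now that $M_i=G_i$ for all $i$. By Scott's lemma \cite[p.~328]{sco}, $\Lambda$ is partitioned into blocks $\beta$ such that $M=\prod_\beta M_\beta$, where $M_\beta\subseteq\prod_{i\in\beta}G_i$ projects isomorphically onto each factor. The blocks are permuted transitively by $PK$. The support of an element of $M$ depends only on its conjugacy class, and it can be any union of blocks. By (c) and Lemma \ref{perm}, $P$ fixes every block. If the blocks have at most four elements we are done, because $P$ is perfect.

So let the blocks have at least five elements. For $x\in G$, write $i\sim_xj$ if $i,j$ lie in the same block and $(x_i,x_j)=(m_i,m_j)$ for some $m\in M$. This equivalence relation depends only on $MxM$, and does so equivariantly. Let $\Lambda_0$ be a subset of a block $\beta$ with one or two elements. Choose $1\neq m\in M_\beta$, and put $x_i=m_i$ for $i\in\Lambda_0$ and $x_i=1$ otherwise. Then $\Lambda_0$ is the only class of $\sim_x$ with fewer than three elements. By (c), $K$ controls $P$ on the set of all such $\Lambda_0$, and Lemma \ref{perm} applies once more.
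\end{proof}

\begin{lemma}\label{tann}
Let $\cD$ be an integral weakly group-theoretical fusion category with $\dim\cD>1$. Then its center $\cZ$ contains a nontrivial Tannakian subcategory stable under $\Aut(\cD)$.
\end{lemma}
\begin{proof}
If $\cD$ is pointed, take the objects $Y$ for which $F(Y)$ is a multiple of $\one$. They form the representation category of the group of invertible objects of $\cD$.

Otherwise $\cZ$ is not pointed. Recall that its adjoint subcategory $\cZ_{ad}$ is the centralizer of its pointed part $\cZ_{pt}$. Suppose that $\cZ_{ad}$ has no nontrivial Tannakian subcategory. Then it is pointed, hence symmetric, hence of dimension at most $2$. For simple $X\in\cZ$, the object $X\ot X^*\in\cZ_{ad}$ is then a sum of distinct invertible objects, so $d_X^2\leq2$ and $d_X=1$. This contradicts the assumption on $\cZ$.

Hence $\cZ_{ad}$ contains a Tannakian subcategory $\cE_1\simeq\Rep G_1$ with $G_1$ simple. If $G_1$ is abelian, then $\cE_1$ lies in the stable symmetric subcategory $\cZ_{ad}\cap\cZ_{pt}$, and we take the largest Tannakian subcategory of the latter.

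If $G_1$ is not abelian, let $\cE_1,\dots,\cE_r$ be the distinct translates of $\cE_1$ under $\Aut(\cD)$. They intersect trivially in pairs. So for $i\neq j$ and simple $X\in\cE_i$, $Y\in\cE_j$, the object $X\ot Y$ is simple, and the double braiding on it is a scalar. It follows that $X$ centralizes $Y\ot Y^*$, and therefore $(\cE_j)_{ad}=\cE_j$. Thus the $\cE_i$ generate a stable symmetric subcategory. It is Tannakian because its largest Tannakian subcategory contains them all.
\end{proof}

\begin{proposition}\label{induction}
Let $\cD$ be an integral weakly group-theoretical fusion category. Let $P$ and $K$ be commuting subgroups of $\Aut(\cD)$ such that $P$ is perfect and $K$ controls $P$ on $\Irr\cD$. Then $P=1$.
\end{proposition}
\begin{proof}
We use induction on $\dim\cD$, the case $\dim\cD=1$ being trivial. Put $\Gamma=PK$. By Lemma \ref{tann} we may choose a minimal nontrivial $\Gamma$-stable Tannakian subcategory $\cE\simeq\Rep G$ of $\cZ$.\par\smallskip

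{\it Step 1: de-equivariantization.} Let $A\in\cE$ be the algebra of functions on $G$, whose automorphism group is $G$. The $F(A)$-modules in $\cD$ form a multifusion category $\cK$ with an action of $G$, and $\cD\simeq\cK^G$ \cite[Section 4.2]{dgno}. Let $\Omega$ be the set of simple summands of the unit of $\cK$, so that $\cK=\bigoplus_{\omega,\omega'\in\Omega}\cK_{\omega\omega'}$. The group $G$ is transitive on $\Omega$, because the unit of $\cD$ is simple. The center of $\cK$ is the category of local $A$-modules in $\cZ$ \cite{sch2}, whose unit is simple. So $\cK$ is indecomposable, and all $\cK_{\omega\omega'}$ are nonzero.

Fix $\omega\in\Omega$, with stabilizer $M\subseteq G$. The equivariant objects supported on the diagonal components form a fusion subcategory $(\cK_{\omega\omega})^M$ of $\cD$, and this contains $\Rep M$. Hence $\cK_{\omega\omega}$ is integral and weakly group-theoretical. Its dimension is less than $\dim\cD$, because either $M\neq1$, or $|\Omega|>1$ and the subcategory is proper.\par\smallskip

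{\it Step 2: lifting $\Gamma$.} Let $\widehat\Gamma$ be the group of isomorphism classes of pairs $(\alpha,\varphi)$, where $\alpha$ represents an element of $\Gamma$ and $\varphi:\alpha(A)\rightarrow A$ is an isomorphism of algebras in $\cZ$. It maps onto $\Gamma$, because the algebra $A$ is determined by $\cE$ up to isomorphism. The kernel is the image $\overline G$ of $G$ under $x\mapsto(id,x)$. The group $\widehat\Gamma$ acts on $G$ by $x\mapsto\varphi\,\alpha(x)\varphi^{-1}$, and this induces its conjugation action on $\overline G$. Transport of modules gives a homomorphism $\widehat\Gamma\rightarrow\Aut(\cK)$ which extends the action of $G$.

Let $\widehat P$ and $\widehat K$ be the preimages of $P$ and $K$. The natural map from $\Irr\cD$ onto the set of $G$-orbits in $\Irr\cK$ is $\Gamma$-equivariant. Hence $\widehat K$ controls $\widehat P$ on $\Irr\cK$, and therefore on $\Omega\times\Omega$.\par\smallskip

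{\it Step 3: $\widehat P$ acts on $G$ by inner automorphisms.} We apply Lemma \ref{group} to the stabilizers $P_1=\widehat P_\omega$ and $K_1=\widehat K_\omega$. They preserve $M$, and they map onto $P$ and $K$ because $G$ is transitive on $\Omega$. The map $\widehat\Gamma\rightarrow\Out(G)$ factors through $\Gamma$, which gives (a). The minimality of $\cE$ gives (b). Control on $M\backslash G/M$ follows from control on $\Omega\times\Omega$.

Finally, $\widehat\Gamma_\omega$ acts on $\Irr(\Rep M)\subseteq\Irr\cD$ through its action on $M$, and it has the same orbits there as $K_1$. By Brauer's permutation lemma, a group of automorphisms of $M$ has as many orbits on conjugacy classes as on irreducible characters. So $\widehat\Gamma_\omega$ and $K_1$ also have the same orbits on conjugacy classes. This gives (c), and the claim follows.\par\smallskip

{\it Step 4: the diagonal components.} Let $C$ be the kernel of the action of $\widehat\Gamma$ on $G$. By Step 3, $C\cap\widehat P$ maps onto $P$. So does the last term $\widetilde P$ of its derived series, which is perfect. We have $[\widetilde P,\widehat K]\subseteq\overline G$, and $C$ centralizes $\overline G$. The three subgroups lemma now gives $[\widetilde P,\widehat K]=1$.

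By Step 2 and Lemma \ref{perm}, $\widetilde P$ acts trivially on $\Omega$. For each $\omega'\in\Omega$, the images of $\widetilde P$ and $\widehat K_{\omega'}$ in $\Aut(\cK_{\omega'\omega'})$ satisfy the hypotheses of the proposition. By induction, the image of $\widetilde P$ in $\Aut(\cK_{\omega'\omega'})$ is trivial.\par\smallskip

{\it Step 5: the remaining groups are solvable.} Let $\mathcal G$ be the group of isomorphism classes of tensor autoequivalences of $\cK$ that fix $\Omega$ pointwise and are equipped with a trivialization on every diagonal component. An element of $\mathcal G$ induces a bimodule autoequivalence of each invertible bimodule category $\cK_{\omega'\omega''}$. The classes of such autoequivalences form an abelian group, namely the group of invertible objects in the center of $\cK_{\omega'\omega'}$ \cite{eno3}.

If all the induced autoequivalences are trivial, the element is represented by the identity functor with some tensor structure. That structure consists of automorphisms of the bimodule equivalences
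$$\cK_{\omega_1\omega_2}\boxtimes_{\cK_{\omega_2\omega_2}}\cK_{\omega_2\omega_3}\rightarrow\cK_{\omega_1\omega_3},$$
and these are scalars. Hence $\mathcal G$ is metabelian. By Step 4, the image of $\widetilde P$ in $\Aut(\cK)$ is contained in the image of $\mathcal G$. Being perfect, it is trivial.

An element $(\alpha,\varphi)$ of $C$ defines a $G$-equivariant autoequivalence of $\cK$ whose equivariantization is $\alpha$. For an element of $\widetilde P$ we may thus take the underlying tensor functor to be the identity. Its equivariant structure is then a 1-cocycle of $G$ with values in the abelian group of tensor automorphisms of $id_\cK$. So $P$ is contained in a homomorphic image of the abelian group of these 1-cocycles, and $P=1$.
\end{proof}

\begin{theorem}\label{solv}
If $\cC$ is an integral weakly group-theoretical fusion category, then $H^2_L(\cC)$ is solvable. In particular, $H^2_L(H)$ is solvable for every weakly group-theoretical semisimple Hopf algebra $H$.
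\end{theorem}
\begin{proof}
Apply Proposition \ref{induction} with $K=1$ and with $P$ the last term of the derived series of $H^2_L(\cC)$.
\end{proof}

\section{Extending the results beyond the semisimple case}\label{sec6}

Let $H$ be a Hopf algebra whose coradical $H_0$ is a Hopf subalgebra, for instance a pointed one. The group $H^2_L(H)$ may now be infinite: for Sweedler's Hopf algebra it is the additive group of $\CC$ \cite{bc}.

\begin{theorem}\label{chev}
Every prime which is the order of an element of $H^2_L(H)$ divides $\dim H_0$. If $H_0$ is weakly group-theoretical or has odd dimension, then $H^2_L(H)$ is solvable.
\end{theorem}
\begin{proof}
Put $\cC=\mathcal{M}^H$, $\cC_0=\mathcal{M}^{H_0}$ and $d=\dim H_0$. Let $\mathcal N$ be the kernel of the restriction map $H^2_L(H)\rightarrow H^2_L(H_0)$. Let $\mathcal U\subseteq Z^2_L(H)$ consist of the cocycles that are trivial on $H_0\ot H_0$. Such a cocycle is congruent to $1$ modulo the radical of $(H\ot H)^*$, so $\mathcal U$ is a nilpotent group of unipotent elements. A representative of a class in $\mathcal N$ restricts to a coboundary, which is central in $Z^2_L(H_0)$. So the commutator of two such representatives lies in $\mathcal U$, and $\mathcal N$ is solvable. The second assertion now follows from Theorem \ref{solv} and Corollary \ref{cor}.\par\smallskip

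Suppose that a class has prime order $p\nmid d$. By Theorem \ref{main} it lies in $\mathcal N$. By Lemma \ref{lift} we may choose a representative $J$ with $J^p=id$. Write its restriction to $\cC_0$ as $\partial u$, and regard $u$ as a function on simple objects.

Let $Q$ be the projective cover of $\one$ in $\cC$. For simple $Y$ and $Y'$, the object $Y'\ot Y^*$ is semisimple, so
$$\dim\Hom(Q\ot Y,Y')=\dim\Hom(Q,Y'\ot Y^*)=\delta_{Y,Y'}.$$
Thus $Q\ot Y$ is the projective cover of $Y$. As it is indecomposable, $J_{Q,Y}$ has a single eigenvalue. This eigenvalue is $1$, since $J_{Q,Y}$ induces the identity on the quotient $\one\ot Y$. By naturality, $J_{X,Y}$ is unipotent for every composition factor $X$ of $Q$. Hence
\begin{equation}\label{mult}
u(W)=u(X)u(Y)\qquad\mbox{for every simple }W\subseteq X\ot Y.
\end{equation}

Let $\cC_1\subseteq\cC_0$ be the fusion subcategory generated by the composition factors of $Q$. Iterating (\ref{mult}) shows that $u$ restricts to a tensor automorphism of the identity of $\cC_1$. It defines a faithful cyclic grading of $\cC_1$, so its order divides $\dim\cC_1$, which divides $d$. By (\ref{mult}), $u^d$ is therefore constant on the composition factors of every indecomposable projective object. So it extends to an automorphism $v$ of the identity functor of $\cC$ which is a scalar on each block.

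Now $J^d(\partial v)^{-1}$ lies in $\mathcal U$, so it is unipotent. It is also diagonalizable, being a product of commuting diagonalizable elements. Hence $J^d=\partial v$. As $p\nmid d$, the class of $J$ is trivial, a contradiction.
\end{proof}

\begin{remark}{\em
Our method does not reach Hopf algebras whose coradical is not a Hopf subalgebra, because Section \ref{sec3} depends on the unitarity of the modular data. We also do not know whether Theorem \ref{solv} holds in even dimension without the assumption of weak group-theoreticity. A counterexample would answer the question of \cite{eno2} in the negative.}
\end{remark}

\section{Lifting projective representations to a finite central extension}\label{sec7}

We use the terminology of \cite[Section 6]{cp}. A projective representation of $H$ afforded by a cocycle $\sigma$ is a unital linear map $\rho:H\rightarrow\End(M)$ with $\rho(h)\rho(l)=\sigma(h_1,l_1)\rho(h_2l_2)$. It {\it lifts} to a central extension $\pi:B\rightarrow H$ if $\gamma*(\rho\circ\pi)$ is an algebra map for some normalized, convolution invertible $\gamma:B\rightarrow\CC$. The extension constructed in \cite[Theorem 6.7]{cp} uses the whole group $Z^2_L(H)$ and is infinite dimensional in general, whereas Schur's extension of a finite group is finite.

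\begin{theorem}
Every semisimple Hopf algebra $H$ has a semisimple central extension $B$ such that:
\begin{enumerate}
\itemsep 0pt
\item[(i)] $\dim B$ and $\dim H$ have the same prime divisors;
\item[(ii)] every projective representation of $H$ afforded by a lazy 2-cocycle lifts to $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m=|H^2_L(H)|$. The group $Z^2_L(H)$ is a central extension of $H^2_L(H)$ by $B^2_L(H)$, and the latter is an algebraic torus because $H^*$ is semisimple. The class of this extension is killed by $m$. By divisibility, there is a set-theoretic section whose factor set takes values in the $m$-torsion of $B^2_L(H)$. This section and the $m$-torsion generate a finite subgroup $E\subseteq Z^2_L(H)$ which maps onto $H^2_L(H)$ and whose order divides a power of $m$.

Put $A=\CC^E$, and define $\Sigma:H\ot H\rightarrow A$ by $\Sigma(h,l)(\alpha)=\alpha(h,l)$. As in \cite[Lemma 6.4]{cp}, $\Sigma$ is a coalgebra map and a normalized, convolution invertible lazy 2-cocycle. By \cite[Lemma 6.3]{cp}, the crossed product $B=A\#_\Sigma H$ with the tensor product coalgebra structure is a central extension of $H$. It is cosemisimple, hence semisimple. Its dimension is $|E|\dim H$, so (i) follows from Theorem \ref{main}.

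Let $\rho$ be afforded by a lazy cocycle $\sigma$. Choose a lazy, normalized, convolution invertible $\gamma:H\rightarrow\CC$ whose coboundary, multiplied by $\sigma$, is an element $\alpha$ of $E$. By \cite[Lemma 6.5]{cp}, $\gamma*\rho$ is afforded by $\alpha$. Hence $a\#h\mapsto a(\alpha)(\gamma*\rho)(h)$ is an algebra map on $B$. It equals $\widetilde\gamma*(\rho\circ\pi)$, where $\widetilde\gamma(a\#h)=a(\alpha)\gamma(h)$ is normalized and convolution invertible. This proves (ii).
\end{proof}

\end{document}
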